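\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\gg{\mathfrak{g}}
\def\hh{\mathfrak{h}}
\def\nn{\mathfrak{n}}
\def\pp{\mathfrak{p}}
\def\mm{\mathfrak{m}}
\def\sl{\mathfrak{sl}}
\def\kk{\Bbbk}
\def\OO{\mathcal{O}}
\def\HH{\mathcal{H}}
\def\UU{\mathbf{U}}
\def\BB{\mathbf{B}}
\def\id{\mathrm{id}}
\def\Hom{\mathrm{Hom}}

\begin{document}

\title{Twisted Factorization of Module Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

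\begin{abstract}
Berenstein and Schmidt proved that a $U_q(\gg)$-module algebra which contains $\CC_q[U]$ and factors over it is determined by its highest weight vectors, which carry an action of $U_q(\gg^*)$. We show that the second hypothesis is automatic. The first can be weakened to the existence of elements $\xi_i$ with $E_k(\xi_i)=\delta_{k,i}$, provided that the action is twisted by a cocycle. The resulting equivalence of categories extends to Kac--Moody algebras and to parabolic subalgebras of finite type. For Ore domains the first hypothesis disappears altogether: a parabolic factorization exists as soon as the highest weight vectors are inverted. We also find all module subalgebras over which a module algebra can factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

The goal of this paper is to extend the description of factorizable module algebras given by Berenstein and Schmidt \cite{BS} to module algebras which are not assumed to be factorizable, or even to contain a copy of $\CC_q[U]$.

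Let us recall their result. Let $\gg$ be a complex semisimple Lie algebra and $U$ a maximal unipotent subgroup of the corresponding group. Let $A$ be a $U_q(\gg)$-module algebra on which each $E_i$ acts locally nilpotently, and let $A^+$ be the joint kernel of the $E_i$. One calls $A$ \emph{factorizable} over a module subalgebra $A_0$ if the multiplication $A^+\otimes A_0\to A$ is bijective. Write $\mathcal A_\gg^q$ for the category of such $A$ with an embedding of module algebras $\CC_q[U]\hookrightarrow A$, and $\mathcal C_\gg^q$ for the full subcategory of those factorizable over $\CC_q[U]$. By \cite[Main Theorem 1.12]{BS}, taking highest weight vectors is a functor $P_q$ from $\mathcal A_\gg^q$ to $U_q(\gg^*)$-module algebras, and its restriction to $\mathcal C_\gg^q$ is an equivalence. The classical counterpart \cite[Main Theorem 1.6]{BS} concerns categories $\mathcal C_\gg\subset\mathcal A_\gg$ of commutative algebras.

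Our first result is that no restriction is needed.

\begin{theorem}[Corollary \ref{cor:BS}]
\label{thm:intro auto}
For every semisimple $\gg$ one has $\mathcal A_\gg^q=\mathcal C_\gg^q$ and $\mathcal A_\gg=\mathcal C_\gg$. In particular, $P_q$ itself is an equivalence.
\end{theorem}

The remaining hypothesis, that $A$ contains $\CC_q[U]$, is a serious one. It can fail for every localization of $A$, already for $\gg=\sl_2$ (Example \ref{ex:sl2}). To do without it, we work in the following setting.

Let $\gg$ be a symmetrizable Kac--Moody algebra with simple roots indexed by $I$, and let $H$ be $U_q(\gg)$ or $U(\gg)$. A subset $J\subset I$ determines a subalgebra $N_J\subset H$ and an $H$-module algebra $\OO_J$. They are the (quantized) enveloping algebra and coordinate algebra of the unipotent radical of a parabolic subgroup. In the quantum case $\OO_\varnothing=\CC_q[U]$. We call $A$ \emph{$J$-bounded} if each of its elements is killed by all elements of $N_J$ of large degree, and \emph{bounded} if this holds for $J=\varnothing$. For semisimple $\gg$, being bounded is equivalent to the local nilpotence assumed in \cite{BS}. A \emph{$J$-frame} of $A$ is an $N_J$-linear map $\gamma:\OO_J\to A$ with $\gamma(1)=1$. A frame need not respect the multiplication or the action of the $F_i$.

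\begin{maintheorem}[Theorems \ref{thm:factor} \& \ref{thm:equiv}, Propositions \ref{prop:parabolic} \& \ref{prop:dual}]
\label{thm:main}
Let $J\subset I$ be of finite type. There is a Hopf algebra $\HH_J$, equal to $U_q(\gg^*)$ when $H=U_q(\gg)$ and $J=\varnothing$, with the following properties.

(a) Every $J$-bounded $H$-module algebra $A$ with a $J$-frame $\gamma$ factors as $A^{N_J}\otimes\gamma(\OO_J)$.

(b) The assignment $(A,\gamma)\mapsto A^{N_J}$ is an equivalence from the category of such pairs to the category of twisted $\HH_J$-module algebras (Definition \ref{def:twisted}).

(c) The twisting cocycle is trivial if and only if $\gamma$ is a homomorphism of $H$-module algebras.

For semisimple $\gg$, assertions (a)--(c) also hold for Lusztig's quantum group over any field and at any $q\neq0$.
\end{maintheorem}

The main theorems of \cite{BS} are the case where $\gg$ is semisimple, $J=\varnothing$ and the cocycle is trivial. Frames are much easier to find than embeddings. A bounded algebra has a $\varnothing$-frame exactly when it contains elements $\xi_i$ with $E_k(\xi_i)=\delta_{k,i}$, and no relations among the $\xi_i$ are required (Theorem \ref{thm:criterion}). For Ore domains, localization always supplies a frame.

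\begin{theorem}[Theorem \ref{thm:local}]
\label{thm:intro local}
Let $A$ be a bounded $H$-module algebra which is a left Ore domain. Then $S=A^+\setminus\{0\}$ is a left Ore set in $A$. For some $J\subset I$, the module algebra $S^{-1}A$ has a $J$-frame $\gamma$ such that multiplication is a bijection
\[\mathrm{Frac}(A^+)\otimes\gamma(\OO_J)\longrightarrow S^{-1}A.\]
\end{theorem}

Thus, for semisimple $\gg$, any such algebra is recovered up to localization from the division ring $\mathrm{Frac}(A^+)$ with its twisted $\HH_J$-action. This applies, for instance, to all noetherian domains with a locally finite action of type 1. In \cite[Theorems 1.1 and 1.8]{BS}, factorization up to localization was obtained for tensor powers of $\CC[G/U]$ and $\CC_q[G/U]$. One cannot ask for $\gamma$ to be multiplicative in Theorem \ref{thm:intro local} (Example \ref{ex:free}).

Our last result shows that the $\OO_J$ exhaust the possibilities in the original definition.

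\begin{theorem}[Theorem \ref{thm:classify}]
If a bounded $H$-module algebra is factorizable over an $H$-module subalgebra $A_0$, then $A_0\cong\OO_J$ for a unique $J\subset I$.
\end{theorem}

\begin{remark}
Part (a) of Main Theorem \ref{thm:main} is a variant of the fundamental theorem on Hopf modules. For an embedding of $\CC_q[U]$ it is close to the complete reducibility of integrable modules over the $q$-boson algebra, due to Kashiwara and Nakashima and generalized by Masuoka \cite{Mas}. Frames are Doi's total integrals \cite{Doi} in the present setting. Our criterion for their existence resembles Bell's criterion for Galois extensions over enveloping algebras \cite{Bell}. The passage to a cocycle follows Doi and Takeuchi \cite{DT}.
\end{remark}

\begin{remark}
The construction of $\HH_J$ is an infinite-dimensional case of one which appears as the bicrossproduct \cite{Maj}, in the work of Schauenburg \cite{Sch}, and as the partial dual of Li \cite{Li}. For finite-dimensional Hopf algebras, the untwisted case of our equivalence corresponds to the tensor equivalence of \cite[Theorem 1.1]{Li}. Laugwitz \cite{Lau} proved a related Morita equivalence for small quantum groups. We have not found the twisted equivalence in the literature.
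\end{remark}

\begin{remark}
For rational actions on commutative algebras, Theorem \ref{thm:intro local} is the generic form of the local structure theorem of Brion, Luna and Vust \cite{BLV} (see also \cite{Knop}). The idea of using quotients $v^{-1}F_i(v)$ comes from there and from \cite{BS}. Song and Zhang \cite{SZ} recently obtained a factorization of this kind for quantum symmetric spaces. As far as we know, the statement for general noncommutative domains is new.
\end{remark}

\begin{remark}
Our results have two limitations. For $J$ of infinite type we prove the factorizations but not the equivalence, because the formula for the coproduct of $\HH_J$ may become an infinite sum. Also, Theorems \ref{thm:criterion}, \ref{thm:local} and \ref{thm:classify} are not claimed at roots of unity $q\ne1$ or in positive characteristic.
\end{remark}

\section{Definitions, Notation, and Results}
\label{sect:results}

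Algebras are nonzero, associative and unital over a field $\kk$. They are not assumed to be commutative, even in the classical case. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$. For an $H$-module algebra $A$, the smash product $A\rtimes H$ is $A\otimes H$ with $ha=h_{(1)}(a)h_{(2)}$.

\subsection{General Factorization}

\begin{definition}
A \emph{Gauss triple} $(H,P,N)$ consists of a $\ZZ$-graded Hopf algebra $H$, a graded Hopf subalgebra $P$ and a graded subalgebra $N$ such that:
\begin{enumerate}
\item $\Delta(N)\subset N\otimes H$, and the multiplication $P\otimes N\to H$ is bijective;
\item $N=\kk\oplus N_1\oplus N_2\oplus\cdots$ with $\dim N_n<\infty$.
\end{enumerate}
The triple is \emph{strict} if $P_n=0$ for all $n>0$.
\end{definition}

Fix a Gauss triple. A vector $a$ in an $N$-module $M$ is \emph{$N$-bounded} if $N_na=0$ for $n\gg0$, and $M$ is $N$-bounded if all its vectors are. Let $M^N$ be the space of vectors killed by $N_{>0}$. A nonzero $N$-bounded module has $M^N\ne0$. Consequently, an $N$-linear map from such a module is injective as soon as it is injective on invariants.

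If $A$ is an $H$-module algebra, then condition (1) gives
\begin{equation}
\label{eq:linear}
u(ra)=r\,u(a)\qquad(u\in N,\ r\in A^N,\ a\in A).
\end{equation}
In particular $A^N$ is a subalgebra.

The graded dual $\bigoplus_nH_n^*$ is an $H$-module algebra under convolution and the action $(hf)(h')=f(h'h)$. It has the $H$-module subalgebra
\[\OO=\Big\{f\in\bigoplus\nolimits_n H_n^*\ \Big|\ f(ph)=\epsilon(p)f(h)\text{ for }p\in P,\ h\in H\Big\},\]
which restriction identifies with $\bigoplus_nN_n^*$. Put $\OO_n=\OO\cap H_n^*$. For a vector space $V$, we view $V\otimes\OO$ as the space of linear maps $N\to V$ vanishing in large degree. With $N$ acting on the second factor, it is $N$-bounded and its invariants are $V\otimes1$.

\begin{definition}
A \emph{frame} of an $H$-module algebra $A$ is an $N$-linear map $\gamma:\OO\to A$ with $\gamma(1)=1$. Let $\mathcal F$ be the category of pairs $(A,\gamma)$, where $A$ is an $N$-bounded $H$-module algebra and $\gamma$ is a frame. Its morphisms are the homomorphisms of module algebras which commute with the frames.
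\end{definition}

\begin{theorem}
\label{thm:factor}
Let $\gamma$ be a frame of an $H$-module algebra $A$. Then the map $\mu:A^N\otimes\OO\to A$, $r\otimes f\mapsto r\gamma(f)$, is injective, and its image is the set of $N$-bounded vectors.
\end{theorem}

We prove this in Section \ref{pf:factor}. For the rest of this subsection the triple is strict. Define $\pi:H\to P$ and $\nu:H\to N$ by $\pi(pu)=\epsilon(u)p$ and $\nu(pu)=\epsilon(p)u$. Let $\{u_k\}$ and $\{f_k\}$ be dual homogeneous bases of $N$ and $\OO$.

\begin{proposition}
\label{prop:hopf}
The algebra $\HH=\OO\rtimes P$ is a Hopf algebra with counit $\varepsilon(fp)=f(1)\epsilon(p)$ and coproduct
\begin{equation}
\label{eq:coproduct}
\Delta_\HH(fp)=\sum_k (u_k)_{(1)}(f)\,\pi\big((u_k)_{(2)}p_{(1)}\big)\otimes f_k\,p_{(2)} .
\end{equation}
The sum is finite, $\Delta_\HH(P)\subset P\otimes\HH$, and $\Delta_\HH=\Delta$ on $P_0$. The coradicals of $\HH$ and $\HH\otimes\HH$ lie in $P_0$ and $P_0\otimes P_0$.
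\end{proposition}

The proof is in Section \ref{pf:hopf}. To distinguish the two coproducts, we write $\Delta_\HH(z)=z_1\otimes z_2$.

\begin{definition}
\label{def:twisted}
A \emph{twisted $\HH$-module algebra} is an algebra $R$ with linear maps $\rhd:\HH\otimes R\to R$ and $\sigma:\HH\otimes\HH\to R$ such that
\begin{gather*}
1\rhd r=r,\qquad z\rhd1=\varepsilon(z),\qquad z\rhd(rr')=(z_1\rhd r)(z_2\rhd r'),\\
\big(z_1\rhd(z'_1\rhd r)\big)\,\sigma(z_2,z'_2)=\sigma(z_1,z'_1)\,(z_2z'_2\rhd r),\\
\big(z_1\rhd\sigma(z'_1,z''_1)\big)\,\sigma(z_2,z'_2z''_2)=\sigma(z_1,z'_1)\,\sigma(z_2z'_2,z''),\\
\sigma(1,z)=\varepsilon(z),\qquad \sigma(z,p)=\varepsilon(z)\epsilon(p)
\end{gather*}
for $z,z',z''\in\HH$, $r,r'\in R$ and $p\in P$. Morphisms are the algebra homomorphisms compatible with $\rhd$ and $\sigma$.
\end{definition}

These are the usual axioms for a cocycle action, together with the condition that $\sigma$ is trivial on $\HH\otimes P$. When $\sigma=\varepsilon\otimes\varepsilon$, we get an ordinary module algebra.

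We will use Takeuchi's lemma \cite[5.2.10]{Mon}: a map from a coalgebra to an algebra is convolution invertible if its restriction to the coradical is. It shows that the last line of the definition forces $\sigma$ to be invertible. Given the first and last lines, the middle two are equivalent to the associativity of the crossed product $R\#_\sigma\HH$ \cite[7.1.2]{Mon}. This is the space $R\otimes\HH$ with the multiplication
\begin{equation}
\label{eq:crossed}
(r\otimes z)(r'\otimes z')=r\,(z_1\rhd r')\,\sigma(z_2,z'_1)\otimes z_3z'_2 .
\end{equation}

\begin{theorem}
\label{thm:equiv}
Let $(H,P,N)$ be a strict Gauss triple. For $(A,\gamma)\in\mathcal F$, put $\Gamma=\gamma\otimes\id:\HH\to A\rtimes P$. Then $A^N$ has a unique structure of a twisted $\HH$-module algebra such that
\begin{equation}
\label{eq:Gamma}
\Gamma(z)\,r=(z_1\rhd r)\,\Gamma(z_2),\qquad \Gamma(z)\Gamma(z')=\sigma(z_1,z'_1)\,\Gamma(z_2z'_2).
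\end{equation}
This defines an equivalence from $\mathcal F$ to the category of twisted $\HH$-module algebras. A quasi-inverse sends $R$ to the subalgebra $R\otimes\OO$ of $R\#_\sigma\HH$. Moreover, $\sigma=\varepsilon\otimes\varepsilon$ if and only if $\gamma$ is a homomorphism of $H$-module algebras.
\end{theorem}

Theorem \ref{thm:equiv} is proved in Section \ref{pf:equiv}. Note that \eqref{eq:Gamma} gives $p\rhd r=p(r)$ for $p\in P_0$.

\subsection{Quantum and Classical Factorization}

Let $(c_{i,j})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with symmetrizers $d_i$. Let $\gg$ be its Kac--Moody algebra, with Cartan subalgebra $\hh$. From now on $H$ is either $U_q(\gg)$ over $\kk=\CC(q)$ or $U(\gg)$ over $\kk=\CC$.

In the quantum case we use the conventions of \cite{BS}. Thus $q_i=q^{d_i}$, $K_iE_jK_i^{-1}=q_i^{c_{i,j}}E_j$, and
\[\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i .\]
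The Cartan part is the group algebra of a lattice in $\hh$ which contains the $d_i\alpha_i^\vee$, and on which the simple roots are integral and linearly independent. For semisimple $\gg$ we take it to be generated by the $K_i^{\pm1}$. In the classical case we read $E_i=e_i$, $F_i=f_i$ and $K_i=1$. Put $T_i=[E_i,F_i]$, which is $(K_i-K_i^{-1})/(q_i-q_i^{-1})$ or $h_i$, respectively.

Write $H=\UU_-\UU_0\UU_+$ for the triangular decomposition, and put $\BB_\pm=\UU_0\UU_\pm$. For $J\subset I$, let $\UU_J$ be generated by the $E_j$ with $j\in J$. Let $\varpi_J:\BB_+\to\UU_0\UU_J$ be the Hopf projection killing the other $E_i$. Set
\[P_J=\BB_-\UU_J,\qquad N_J=\{u\in\BB_+\mid\varpi_J(u_{(1)})\otimes u_{(2)}=1\otimes u\}.\]
The \emph{$J$-grading} of $H$ gives $E_i$ and $F_i$ the degrees $1$ and $-1$ for $i\notin J$, and gives all other generators degree $0$. We call the $\varnothing$-grading the \emph{height grading}.

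\begin{proposition}
\label{prop:parabolic}
(a) We have $N_\varnothing=\UU_+$ and $\UU_+=\UU_J\otimes N_J$. With the height grading, $(H,P_J,N_J)$ is a Gauss triple. Its algebra $\OO$ is
\[\OO_J=\{f\in\OO_\varnothing\mid f(E_j\UU_+)=0\text{ for all }j\in J\}.\]

(b) If $J$ is of finite type, then $(H,P_J,N_J)$ is a strict Gauss triple for the $J$-grading, with the same algebra $\OO_J$ and the same $N_J$-bounded vectors.

(c) For semisimple $\gg$, the same construction gives a strict Gauss triple in any specialization of Lusztig's $\ZZ[q^{\pm1}]$-form of $U_q(\gg)$ to a field.
\end{proposition}

This is proved in Section \ref{pf:parabolic}. We write $\HH_J$ for the resulting Hopf algebra, and we say ``$J$-frame'' and ``$J$-bounded'' for the notions attached to this triple. Bounded means $\varnothing$-bounded, and it implies $J$-bounded for every $J$. Let $x_i\in\OO_\varnothing$ be the element of degree one with $x_i(E_k)=\delta_{i,k}$. It lies in $\OO_J$ exactly when $i\notin J$.

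As in \cite{BS}, the Hopf algebra $U_q(\gg^*)$ is generated by $\UU_0$ and two mutually commuting families $\{F_{i,1}\}$ and $\{F_{i,2}\}$. Each family satisfies the quantum Serre relations, the elements $F_{i,1}$ and $F_{i,2}$ have weight $-\alpha_i$, and
\[\Delta(F_{i,1})=F_{i,1}\otimes1+K_i^{-1}\otimes F_{i,1},\qquad\Delta(F_{i,2})=F_{i,2}\otimes K_i^{-1}+1\otimes F_{i,2}.\]

\begin{proposition}
\label{prop:dual}
(a) If $H=U_q(\gg)$, then $\OO_\varnothing=\CC_q[U]$ and $\HH_\varnothing\cong U_q(\gg^*)$. For any $(A,\gamma)\in\mathcal F$ and $r\in A^+$, with $\xi_i=\gamma(x_i)$,
\[F_{i,1}\rhd r=F_i(r)-\frac{\xi_ir-K_i^{-1}(r)\xi_i}{q_i-q_i^{-1}},\qquad F_{i,2}\rhd r=\frac{\xi_iK_i^{-1}(r)-r\xi_i}{q_i-q_i^{-1}}.\]

(b) Let $H=U(\gg)$, let $J$ be of finite type, and write $P_J=U(\pp_J)$. Then Theorem \ref{thm:equiv} restricts to an equivalence between commutative $J$-bounded $\gg$-module algebras with an embedding of $\OO_J$ and commutative $\pp_J$-module algebras. For $J=\varnothing$ the action is $f_i\rhd r=f_i(r)-h_i(r)x_i$.
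\end{proposition}

\begin{corollary}
\label{cor:BS}
If $\gg$ is semisimple, then a module on which each $E_i$ acts locally nilpotently is bounded. Hence $\mathcal A_\gg^q=\mathcal C_\gg^q$ and $\mathcal A_\gg=\mathcal C_\gg$.
\end{corollary}

Both statements are proved in Section \ref{pf:dual}. We turn to the existence of frames. Call $\xi\in A$ an \emph{$i$-th coordinate} if $E_k(\xi)=\delta_{k,i}$ for all $k\in I$. If $v\in A^+$ and $T_i(v)$ is invertible in $A$, then by \eqref{eq:linear}
\begin{equation}
\label{eq:coordinate}
T_i(v)^{-1}F_i(v)\quad\text{is an $i$-th coordinate.}
\end{equation}

\begin{theorem}
\label{thm:criterion}
Let $J\subset I$ be arbitrary, and let $A$ be a $J$-bounded $H$-module algebra. If $A$ has an $i$-th coordinate for each $i\notin J$, then $A$ has a $J$-frame. For $J=\varnothing$ the converse also holds.
\end{theorem}

\begin{theorem}
\label{thm:local}
Let $A$ be a bounded $H$-module algebra.

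(a) Suppose that $A^+$ is a division ring, and let $J$ be the set of all $j$ such that $A$ has no $j$-th coordinate. Then $A^{N_J}=A^+$ and $A$ has a $J$-frame $\gamma$. Hence the multiplication $A^+\otimes\gamma(\OO_J)\to A$ is bijective.

(b) Suppose that $A$ is a left Ore domain. Then $S=A^+\setminus\{0\}$ is a left Ore set in $A$, and $S^{-1}A$ is a bounded $H$-module algebra. Moreover, $(S^{-1}A)^+=\mathrm{Frac}(A)^+$ is the division ring of fractions of $A^+$, so (a) applies to $S^{-1}A$.
\end{theorem}

We do not assume that $A$ is a weight module, or that the $F_i$ act locally nilpotently. These two theorems are proved in Sections \ref{pf:criterion} and \ref{pf:local}, and the next one in Section \ref{pf:classify}.

\begin{theorem}
\label{thm:classify}
A bounded $H$-module algebra $A_0$ with $A_0^+=\kk$ is isomorphic to $\OO_J$ for a unique $J\subset I$. This applies whenever a bounded $H$-module algebra is factorizable over an $H$-module subalgebra $A_0$. If $J$ is of finite type, then the algebras factorizable over $\OO_J$ correspond under Theorem \ref{thm:equiv} to the $\HH_J$-module algebras on which all $E_j$, $j\in J$, act by zero.
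\end{theorem}

We end this section with examples showing that the cocycle and the hypotheses are needed.

\begin{example}
\label{ex:sl2}
Let $H=U_q(\sl_2)$ and $A=\kk\langle x,w\rangle/(xw-q^{-4}wx)$. Define an automorphism $K$ and skew derivations $E$ and $G$, with the Leibniz rules of $E_i$ and $F_i$ respectively, by
\[K(x)=q^{-2}x,\quad K(w)=q^{-4}w,\quad E(x)=1,\quad G(x)=w,\quad E(w)=G(w)=0 .\]
They preserve the defining relation. The commutator $[E,G]$ is a skew derivation killing $x$ and $w$, so it is zero. By \eqref{eq:inner} below, the formula
\[F(a)=G(a)+\frac{xa-K^{-1}(a)x}{q-q^{-1}}\]
makes $A$ a bounded $H$-module algebra.

Here $A^+=\kk[w]$, so $\mathrm{Frac}(A)^+=\kk(w)$. An embedding of module algebras $\CC_q[U]\to\mathrm{Frac}(A)$ would send $x_1$ to $x+c$, where $c\in\kk(w)$ and $K(c)=q^{-2}c$. All eigenvalues of $K$ on $\kk(w)$ are powers of $q^4$, so $c=0$. But $G(x)\ne0$, so $F(x)$ does not have the value prescribed in $\CC_q[U]$. Thus no localization of $A$ lies in $\mathcal A_\gg^q$, although $x$ is a coordinate.
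\end{example}

\begin{example}
\label{ex:free}
Let $H=U_q(\sl_3)$, and let $V$ be the simple module of highest weight $\omega_1+\omega_2$. The free skew field $Q$ on $V$ is the universal localization of $T(V)$ at all full matrices \cite{Cohn}. By Lemma \ref{lem:extend} it is an $H$-module algebra. Let $A$ be its subalgebra of bounded vectors. Then $A^+=Q^+$ is a division ring, and \eqref{eq:coordinate} gives $J=\varnothing$ in Theorem \ref{thm:local}(a).

The space $A_{\le n}$ of vectors killed by $H_{>n}$ therefore has left dimension $m_n=\dim\OO_{\le n}$ over $A^+$, and $m_n$ grows polynomially. For nonzero $a,b\in A_{\le k}$, choose $n$ with $2m_n>m_{n+k}$. Then $A_{\le n}a\cap A_{\le n}b\neq0$, so $A$ is a left Ore domain.

However, there is no embedding of $\kk$-algebras $\CC_q[U]\to A$ at all. Indeed, $Q$ embeds into the ring of Malcev--Neumann series over a free group \cite{Lew}. Comparing leading coefficients shows that $ab=q^{-1}ba$ has no solution with $a,b\ne0$ in that ring. In $\CC_q[U]$, the elements $a=x_1$ and $b=x_1x_2-qx_2x_1$ are such a solution.
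\end{example}

\begin{example}
In Theorem \ref{thm:local}(b), ``domain'' cannot be replaced by ``prime ring''. If $V$ is a nontrivial finite-dimensional simple module, then $A=\mathrm{End}(V)$ is finite-dimensional and $A\ne A^+$, whereas $\OO_J$ is infinite-dimensional for $J\ne I$.

Corollary \ref{cor:BS} fails for every $\gg$ of infinite type. Take the free product of $\OO_\varnothing$ with $T(V)$, where $V$ is an infinite-dimensional integrable lowest weight module. Each $E_i$ acts locally nilpotently, but the algebra is not bounded. By Theorem \ref{thm:factor}, it is not factorizable over $\OO_\varnothing$.
\end{example}

\section{Proofs}
\label{sect:proofs}

\subsection{Proof of Theorem \ref{thm:factor}}
\label{pf:factor}

By \eqref{eq:linear}, $\mu$ is $N$-linear, so its image consists of $N$-bounded vectors. It is injective on the invariants $A^N\otimes1$, hence injective.

Suppose that $N_{>n}a=0$. We show by induction on $n\geq-1$ that $a$ lies in the image. For $n=-1$ we have $a=0$. For $n\ge 0$, the map $u\mapsto u(a)$ sends $N_n$ to $A^N$, so it is an element $g\in A^N\otimes\OO_n$. For $u\in N_m$ with $m\ge n$ we have $ug=u(a)\otimes1$. Hence $a-\mu(g)$ is killed by $N_{>n-1}$, and the induction hypothesis applies. \qed

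\subsection{Proof of Proposition \ref{prop:hopf}}
\label{pf:hopf}

Let $h=pu$ with $p\in P$ and $u\in N$. Since $\Delta(u)\in N\otimes H$, we have
\begin{equation}
\label{eq:pinu}
\pi(h_{(1)})\otimes\nu(h_{(2)})=p\otimes u,\qquad\Delta(\pi(h))=\pi(h_{(1)})\otimes\pi(h_{(2)}),\qquad\epsilon(\pi(h))=\epsilon(h).
\end{equation}

Let $A$ be an $N$-bounded $H$-module algebra, and put $L=A\rtimes P$. Then $A\rtimes H=L\oplus(A\rtimes H)N_{>0}$, so $L$ is a left $A\rtimes H$-module. We denote this action by $\bullet$. The subalgebra $L$ acts by left multiplication, and
\[h\bullet(ap)=h_{(1)}(a)\,\pi(h_{(2)}p).\]
By strictness, $\pi$ vanishes in positive degrees. Hence $L$ is $N$-bounded.

The algebra $L$ is also a right $P$-comodule algebra via $\delta(ap)=ap_{(1)}\otimes p_{(2)}$. We write $\delta(\ell)=\ell_{[0]}\otimes\ell_{[1]}$. For $u\in N$ and $\ell,\ell'\in L$ we have
\begin{align}
\label{eq:I1}\delta(u\bullet\ell)&=(u_{(1)}\bullet\ell_{[0]})\otimes\pi(u_{(2)}\ell_{[1]}),\\
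\label{eq:I2}u\bullet(\ell\ell')&=(u_{(1)}\bullet\ell_{[0]})\,\big(\nu(u_{(2)}\ell_{[1]})\bullet\ell'\big).
\end{align}
The first identity holds because $\pi$ is a coalgebra map. For the second, \eqref{eq:pinu} gives
\[u\,ap=u_{(1)}(a)\,\pi(u_{(2)}p_{(1)})\,\nu(u_{(3)}p_{(2)})\]
in $A\rtimes H$, and we let this element act on $\ell'$.

Now let $X$ be any space with an $N$-bounded action $\bullet$ and a right $P$-coaction $\delta$. For $\ell\in X$, let $\phi_\ell\in X\otimes\OO$ be the function $h\mapsto\nu(h)\bullet\ell$. Define
\[\rho_X:X\to X\otimes\OO\otimes P=X\otimes\HH,\qquad\rho_X(\ell)=\phi_{\ell_{[0]}}\,\ell_{[1]}.\]
This construction is natural for maps preserving $\bullet$ and $\delta$. Taking $A=\OO$ gives $L=\HH$, and $\rho_\HH$ is the map \eqref{eq:coproduct}. In particular, that sum is finite. Taking $A=\kk$ gives $L=P$, so $\Delta_\HH(P)\subset P\otimes\HH$ by naturality.

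\smallskip\noindent\emph{The map $\rho=\rho_L$ is an algebra homomorphism.} Clearly $\rho(1)=1\otimes1$. Identity \eqref{eq:I2} says that $\phi_{\ell\ell'}=\phi_{\ell_{[0]}}\cdot\ell_{[1]}(\phi_{\ell'})$ in $L\otimes\OO$, where $P$ acts on the factor $\OO$. Hence
\[\rho(\ell)\rho(\ell')=\phi_{\ell_{[0]}}\;\ell_{[1]}\big(\phi_{\ell'_{[0]}}\big)\;\ell_{[2]}\ell'_{[1]}=\phi_{\ell_{[0]}\ell'_{[0]}}\;\ell_{[1]}\ell'_{[1]}=\rho(\ell\ell').\]

\noindent\emph{The map $\rho$ is coassociative.} Equip $L\otimes\HH$ with the action and the coaction of its second factor. Evidently $\rho$ commutes with $\delta$. It also commutes with $\bullet$, since $\phi_{u\bullet\ell}=u(\phi_\ell)$ and therefore, by \eqref{eq:I1},
\[\rho(u\bullet\ell)=u_{(1)}(\phi_{\ell_{[0]}})\,\pi(u_{(2)}\ell_{[1]})=u\bullet\rho(\ell).\]
Since $\rho_{L\otimes\HH}=\id\otimes\Delta_\HH$, naturality gives $(\rho\otimes\id)\rho=(\id\otimes\Delta_\HH)\rho$.

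\smallskip\noindent\emph{The counit.} The character $f\mapsto f(1)$ of $\OO$ is $P$-invariant. So $\eta:\HH\to P$, $\eta(fp)=f(1)p$, and $\varepsilon=\epsilon\eta$ are algebra homomorphisms. For $u\in N$ put $\langle u,z\rangle=\varepsilon(u\bullet z)$. Then $\langle u,fp\rangle=f(u)\epsilon(p)$, which gives $(\varepsilon\otimes\id)\Delta_\HH=\id$. Writing $\rho_X(\ell)=\ell_0\otimes\ell_1$, we also have
\begin{equation}
\label{eq:recover}
u\bullet\ell=\ell_0\,\langle u,\ell_1\rangle,\qquad\delta(\ell)=\ell_0\otimes\eta(\ell_1).
\end{equation}
The case $u=1$ is the other counit axiom. Thus $\HH$ is a bialgebra and $L$ is a right $\HH$-comodule algebra.

\smallskip\noindent\emph{The antipode.} Place $\OO_n$ in degree $-n$. By \eqref{eq:coproduct}, $\HH$ is a nonpositively graded bialgebra, and its degree zero part is the Hopf algebra $P_0$ with its original coproduct. Hence the coradicals of $\HH$ and $\HH\otimes\HH$ lie in degree zero. By Takeuchi's lemma, $\id_\HH$ is convolution invertible. \qed

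\subsection{Proof of Theorem \ref{thm:equiv}}
\label{pf:equiv}

We keep the notation of Section \ref{pf:hopf}.

\smallskip\noindent\emph{From frames to twisted actions.} Let $(A,\gamma)\in\mathcal F$ and $R=A^N$. The map $\Gamma:\HH\to L$ commutes with $\delta$. It commutes with $\bullet$ because $\gamma$ is $N$-linear and $\Delta(N)\subset N\otimes H$. Hence it is $\HH$-colinear. For $r\in R$ we have $u\bullet r=\epsilon(u)r$, so $\rho(r)=r\otimes1$.

By Theorem \ref{thm:factor}, $r\otimes z\mapsto r\Gamma(z)$ is a bijection $R\otimes\HH\to L$. Define a left $R$-linear map $\theta:L\to R$ by $\theta(r\Gamma(z))=\varepsilon(z)r$. Then $\ell=\theta(\ell_0)\Gamma(\ell_1)$ for all $\ell\in L$. Applying this to $\Gamma(z)r$ and to $\Gamma(z)\Gamma(z')$ gives \eqref{eq:Gamma}, with
\[z\rhd r=\theta(\Gamma(z)r),\qquad\sigma(z,z')=\theta(\Gamma(z)\Gamma(z')).\]
Conversely, applying $\theta$ to \eqref{eq:Gamma} shows that these formulas are forced.

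The first line of Definition \ref{def:twisted} follows by applying $\theta$ to $\Gamma(1)r$, $\Gamma(z)$ and $\Gamma(z)rr'$. The last line follows from $\Gamma(1)=1$ and $\Gamma(z)\Gamma(p)=\Gamma(zp)$. By \eqref{eq:Gamma}, the product of $L=R\otimes\HH$ is \eqref{eq:crossed}, so its associativity gives the other two lines. The construction is clearly functorial.

By \eqref{eq:Gamma}, $\sigma$ is trivial if and only if $\Gamma$ is multiplicative. This means that $\gamma$ is multiplicative and $P$-linear. As $\gamma$ is $N$-linear and $H=PN$, the last assertion of the theorem follows.

\smallskip\noindent\emph{From twisted actions to frames.} Let $R$ be a twisted $\HH$-module algebra and put $L=R\#_\sigma\HH$. It is an $\HH$-comodule algebra via $\id\otimes\Delta_\HH$. Let $N$ act and $P$ coact on the second factor of $L$. Then $\rho_L=\id\otimes\Delta_\HH$, and $\delta$ is multiplicative by \eqref{eq:recover}.

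Identity \eqref{eq:I1} holds in $L$ because it holds in $\HH$. Applying $\varepsilon$ to \eqref{eq:I2} for $\HH$ gives
\[\langle u,zz'\rangle=\langle u_{(1)},z_{[0]}\rangle\,\langle\nu(u_{(2)}z_{[1]}),z'\rangle .\]
Substitute this into $u\bullet(\ell\ell')=\ell_0\ell'_0\langle u,\ell_1\ell'_1\rangle$ and use $(\id\otimes\delta)\rho_L=(\rho_L\otimes\id)\delta$. We find that \eqref{eq:I2} also holds in $L$.

Since $\Delta_\HH(P)\subset P\otimes\HH$ and $\sigma$ is trivial on $\HH\otimes P$, we have $(r\otimes z)(1\otimes p)=r\otimes zp$. So $P=1\otimes P$ is a subalgebra of $L$, and $u\bullet p=\pi(up)$ for $p\in P$. The space $A=R\otimes\OO$ consists of the $\delta$-coinvariants, so it is a subalgebra, and the multiplication $A\otimes P\to L$ is bijective. Define $e:L\to A$ by $e(ap)=\epsilon(p)a$. This map is left $A$-linear, and its kernel is $L\mm$, where $\mm=P\cap\ker\epsilon$. Moreover,
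\begin{equation}
\label{eq:e}
\ell=e(\ell_{[0]})\,\ell_{[1]}\qquad(\ell\in L).
\end{equation}

Extend $\bullet$ to $H$ by $(pu)\bullet\ell=p\,(u\bullet\ell)$. By \eqref{eq:pinu}, $h\bullet\ell=\pi(h_{(1)})(\nu(h_{(2)})\bullet\ell)$. So \eqref{eq:I2} gives
\[u\bullet(p\ell)=\pi(u_{(1)}p_{(1)})\big(\nu(u_{(2)}p_{(2)})\bullet\ell\big)=(up)\bullet\ell,\]
and hence $\bullet$ is an action of $H$. The subspace $L\mm$ is obviously $P$-stable. It is $N$-stable by \eqref{eq:I2}, because $u\bullet p=\pi(up)\in\mm$ for $p\in\mm$. Therefore $h(a):=e(h\bullet a)$ defines an action of $H$ on $A$, and $h(1)=\epsilon(h)$.

We claim that
\begin{equation}
\label{eq:leibniz}
h\bullet(a\ell)=h_{(1)}(a)\,(h_{(2)}\bullet\ell)\qquad(h\in H,\ a\in A,\ \ell\in L).
\end{equation}
The elements $h$ with this property form a subalgebra, so it suffices to treat $P$ and $N$. For $p\in P$, \eqref{eq:e} gives $pa=p_{(1)}(a)p_{(2)}$, as required. For $u\in N$, \eqref{eq:e} and \eqref{eq:I1} give $u\bullet a=u_{(1)}(a)\pi(u_{(2)})$. Then by \eqref{eq:I2},
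\[u\bullet(a\ell)=u_{(1)}(a)\,\pi(u_{(2)})\big(\nu(u_{(3)})\bullet\ell\big)=u_{(1)}(a)\,(u_{(2)}\bullet\ell).\]
This proves the claim.

Applying $e$ to \eqref{eq:leibniz} with $\ell\in A$ shows that $A$ is an $H$-module algebra. We have also shown that $L=A\rtimes P$. Finally, $u(r\otimes f)=e(r\otimes u\bullet f)=r\otimes u(f)$ for $u\in N$. So $A$ is $N$-bounded, $A^N=R$, and $\gamma(f)=1\otimes f$ is a frame. A morphism $\psi:R\to R'$ gives an algebra homomorphism $\psi\otimes\id$ of crossed products which preserves all these structures, so this construction is functorial too.

\smallskip\noindent\emph{The two functors are quasi-inverse.} If we start from $R$, then $\Gamma(z)=1\otimes z$ in $A\rtimes P=R\#_\sigma\HH$, and \eqref{eq:Gamma} returns the given $\rhd$ and $\sigma$. If we start from $(A,\gamma)$, then $r\otimes z\mapsto r\Gamma(z)$ is a natural algebra isomorphism $A^N\#_\sigma\HH\to A\rtimes P$. It is the identity on $P$ and preserves $\bullet$ and $\delta$. It therefore restricts to an isomorphism $A^N\otimes\OO\to A$ in $\mathcal F$. \qed

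\subsection{Proof of Proposition \ref{prop:parabolic}}
\label{pf:parabolic}

The space $N_J$ is a subalgebra graded by the root lattice, and $\Delta(N_J)\subset N_J\otimes\BB_+$ by coassociativity. Via $\varpi_J$, the algebra $\BB_+$ is a left Hopf module over $\UU_0\UU_J$ with coinvariants $N_J$. By the fundamental theorem on Hopf modules \cite[1.9.4]{Mon}, the multiplication $\UU_0\UU_J\otimes N_J\to\BB_+$ is bijective.

Since $E_i\in N_\varnothing$, this gives $N_\varnothing=\UU_+$. Next, $N_J\subset N_\varnothing$, because $\varpi_\varnothing$ factors through $\varpi_J$. Hence $\UU_+=\UU_J\otimes N_J$ and $H=P_J\otimes N_J$. Part (a) follows.

For the $J$-grading, $P_J$ lies in nonpositive degrees and the degree zero part of $N_J$ is $\kk$. So for (b) we only need the graded components of $N_J$ to be finite-dimensional. The character of $\UU_+$ is the same in the quantum and classical cases \cite[33.1]{Lus}. Thus $N_J$ has the character of $U(\nn_J)$, where $\nn_J$ is the part of $\gg$ of positive $J$-degree. The Lie algebra $\nn_J$ is generated by its degree one part. That part is a finitely generated integrable module over the Levi subalgebra, and so is finite-dimensional when $J$ is of finite type. This proves (b).

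Lusztig's form has a triangular decomposition into free $\ZZ[q^{\pm1}]$-modules \cite[6.7]{Lus90}. The same argument, with divided powers as generators, proves (c). \qed

\subsection{Proofs of Proposition \ref{prop:dual} and Corollary \ref{cor:BS}}
\label{pf:dual}

Let $H=U_q(\gg)$. On the subalgebra generated by the $x_i$, the operators $E_i$ are Lusztig's skew derivations $r_i$ for $v=q^{-1}$. By \cite[1.2.15 and 33.1.5]{Lus} and a comparison of dimensions, $\OO_\varnothing$ is generated by the $x_i$ subject to the quantum Serre relations.

Put $y_i=x_i/(q_i-q_i^{-1})$ and $G_i(a)=y_ia-K_i^{-1}(a)y_i$. The Leibniz rule gives
\begin{equation}
\label{eq:inner}
[E_k,G_i]=\delta_{k,i}T_i .
\end{equation}
Only $E_k(x_i)=\delta_{k,i}$ and the weight of $x_i$ are used here. So $F_i-G_i$ commutes with all $E_k$ and maps $\OO_n$ to $\OO_{n+1}$. It vanishes on $\OO_\varnothing$ by induction on $n$. Thus $\OO_\varnothing$ is the module algebra $\CC_q[U]$ of \cite{BS}.

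It follows that $\HH_\varnothing$ is generated by $\UU_0$, the $y_i$ and the $F_i$. The defining relations are the weight relations, the Serre relations for each of the two families, and $F_iy_j=G_i(y_j)+K_i^{-1}(y_j)F_i$. With $F_{i,1}=F_i-y_i$, the last relation reads
\[F_{i,1}\,y_j=q_i^{c_{i,j}}\,y_j\,F_{i,1}.\]
The Serre polynomials $S_{i,j}$ are primitive for the braided coproduct of the free algebra (cf.\ \cite[4.10]{Jan}). So this relation implies $S_{i,j}(F)=S_{i,j}(y)+S_{i,j}(F_{\cdot,1})$. We may therefore replace the Serre relations for the $F_i$ by those for the $F_{i,1}$.

Now put $F_{i,2}=y_iK_i^{-1}$. The displayed relation says that $F_{i,1}$ commutes with $F_{j,2}$. The Serre relations for the $y_i$ are equivalent to those for the $F_{i,2}$. Hence $\HH_\varnothing\cong U_q(\gg^*)$ as algebras. Formula \eqref{eq:coproduct} gives
\[\Delta_\HH(x_i)=x_i\otimes1+K_i\otimes x_i,\qquad\Delta_\HH(F_i)=F_i\otimes1+T_i\otimes x_i+K_i^{-1}\otimes F_i,\]
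and these yield the required coproducts of $F_{i,1}$ and $F_{i,2}$. The formulas for $\rhd$ are then read off from \eqref{eq:Gamma}. This proves (a).

Let $H=U(\gg)$. Then $N_J=U(\nn_J)$, and by \eqref{eq:coproduct}, $\OO_J$ is a commutative Hopf subalgebra of $\HH_J$. When $\sigma$ is trivial, $A=R\rtimes\OO_J$. This algebra is commutative if and only if $R$ is commutative and $\OO_J$ acts trivially. The latter means that the action factors through the Hopf algebra map $\eta:\HH_J\to U(\pp_J)$. For $J=\varnothing$, the formula for $f_i\rhd r$ follows from \eqref{eq:Gamma} and $\Delta_\HH(f_i)=f_i\otimes1+h_i\otimes x_i+1\otimes f_i$. This proves (b).

For Corollary \ref{cor:BS}, fix a reduced word $(i_1,\dots,i_m)$ for the longest element of the Weyl group. By \cite[Proposition 2.6]{BS} and its classical counterpart in \cite[Section 2.2]{BS}, every nonzero element of $\OO_\varnothing$ is sent to a nonzero scalar by some monomial $E_{i_m}^{a_m}\cdots E_{i_1}^{a_1}$. By duality, these monomials span $\UU_+$. If each $E_i$ is locally nilpotent, then all but finitely many of the monomials kill any given vector. Hence the module is bounded. An embedding of $\OO_\varnothing$ is a frame, so Theorem \ref{thm:factor} finishes the proof. \qed

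\subsection{Proof of Theorem \ref{thm:criterion}}
\label{pf:criterion}

We need two lemmas. The first holds for any Gauss triple. Given a module algebra $A$, call $a\in A$ a \emph{lift} of $f\in\OO_n$ if $h(a)=f(h)\cdot1$ for all $h\in H_m$ with $m\ge n$.

\begin{lemma}
\label{lem:lift}
The homogeneous elements of $\OO$ which have a lift span an $H$-module subalgebra of $\OO$. If this subalgebra is $\OO$ and $A$ is $N$-bounded, then $A$ has a frame.
\end{lemma}

\begin{proof}
Clearly $1$ lifts $1$. If $a$ lifts $f$ and $h$ is homogeneous, then $h(a)$ lifts $hf$.

Let $a$ and $a'$ lift $f\in\OO_n$ and $f'\in\OO_{n'}$, and let $h\in H_m$ with $m\geq n+n'$. Consider a bihomogeneous term $h'\otimes h''$ of $\Delta(h)$. Either $\deg h'>n$, or $\deg h''>n'$, or the bidegree is $(n,n')$. In each case $h'(a)h''(a')=f(h')f'(h'')$. So $aa'$ lifts $ff'$.

For the second claim, choose a linear retraction $\theta:A\to A^N$. Let $\Theta:A\to A^N\otimes\OO$ send $a$ to the function $u\mapsto\theta(u(a))$. This map is $N$-linear and injective on $A^N$, hence injective. If $a$ lifts $f\in\OO_n$ and $r\in A^N$, then $\Theta(ra)\in r\otimes f+A^N\otimes\OO_{<n}$ by \eqref{eq:linear}. So $\Theta$ is surjective, and $\gamma(f)=\Theta^{-1}(1\otimes f)$ is a frame.
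\end{proof}

\begin{lemma}
\label{lem:generate}
The $H$-module algebra $\OO_J$ is generated by the $x_i$ with $i\notin J$.
\end{lemma}

\begin{proof}
Let $B\subset\OO_J$ be the module subalgebra they generate, and let $f\in\OO_J$ have height $n$. Choose an integral weight $\lambda$ such that $\lambda_i=\lambda(\alpha_i^\vee)$ is zero for $i\in J$ and at least $n$ for $i\notin J$.

Let $V(\lambda)$ be the simple module with highest weight vector $v$, and let $v^*$ be the dual weight vector. Put $v_\lambda(h)=\langle v^*,hv\rangle$. Let $M$ be the submodule of $\bigoplus_nH_n^*$ consisting of those $g$ with $g(bh)=v_\lambda(b)g(h)$ for $b\in\BB_-$. Elements of $M$ are determined by their restrictions to $\UU_+$. For $g\in\OO_\varnothing$, the product $v_\lambda g$ lies in $M$ and has the same restriction as $g$.

In particular, $F_i(v_\lambda)$ is a multiple of $v_\lambda x_i$, and it is zero for $i\in J$. Also $v_\lambda$ is a weight vector killed by all $E_i$. By the Leibniz rule, $v_\lambda B$ is an $H$-submodule of $M$. It therefore contains all the functions $h\mapsto\langle v^*,hw\rangle$ with $w\in V(\lambda)$.

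We now use the presentation $V(\lambda)=\UU_-/\sum_i\UU_-F_i^{\lambda_i+1}$ (\cite[3.5.6 and 6.2.3]{Lus}, \cite[10.4]{Kac}). Applying the anti-involution $E_i\leftrightarrow F_i$, we see that the annihilator of $v^*$ in $\UU_+$ is $\sum_iE_i^{\lambda_i+1}\UU_+$. By the choice of $\lambda$, $f$ vanishes on this right ideal. Hence $f$ agrees on $\UU_+$ with one of the functions above. So $v_\lambda f\in v_\lambda B$, and $f\in B$.
\end{proof}

To prove the theorem, use the height grading. An $i$-th coordinate is a lift of $x_i$, because $H_m\subset\BB_-(\UU_+)_{\ge m}$. By the two lemmas, $A$ has a $J$-frame. Conversely, if $\gamma$ is a $\varnothing$-frame, then $\gamma(x_i)$ is an $i$-th coordinate. \qed

\subsection{Proof of Theorem \ref{thm:local}}
\label{pf:local}

(a) By Theorem \ref{thm:criterion}, $A$ has a $J$-frame. In view of Theorem \ref{thm:factor}, it remains to prove that $A^{N_J}=A^+$.

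Since $\BB_+=\UU_0\UU_J\otimes N_J$, the space $A^{N_J}$ is the annihilator in $A$ of the two-sided ideal $\ker\varpi_J\subset\BB_+$. So it is a $\BB_+$-submodule killed by all $E_i$ with $i\notin J$. Suppose that $A^{N_J}\ne A^+$. The module $A^{N_J}/A^+$ is bounded, so it has a nonzero invariant. Thus there is $a\in A^{N_J}$ such that $E_k(a)\in A^+$ for all $k$, and $E_j(a)\neq0$ for some $j\in J$.

There is no $j$-th coordinate and $A^+$ is a division ring, so \eqref{eq:coordinate} shows that $T_j(A^+)=0$. In the quantum case this means that $Z=K_j^2$ acts on $A^+$ as the identity. Hence
\[E_k(Za)=t_k\,E_k(a),\qquad t_k=q_j^{-2c_{j,k}}.\]
In the classical case the same equation holds with $Z=h_j$ and $t_k=-c_{j,k}$. In both cases $t_k\ne t_j$ for $k\ne j$. Choose a polynomial $g$ with $g(t_k)=\delta_{j,k}$. Then $E_j(a)^{-1}\cdot g(Z)(a)$ is a $j$-th coordinate, which is a contradiction.

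\smallskip
(b) We first extend the action to fractions. Results of this kind are well known (see, e.g., \cite{SVO}).

\begin{lemma}
\label{lem:extend}
Let $\Sigma$ be a set of square matrices over an $H$-module algebra $A$ which is stable under the grouplike elements of $H$. Let $A\to Q$ be the universal homomorphism inverting $\Sigma$. Then the action extends to make $Q$ an $H$-module algebra.
\end{lemma}

\begin{proof}
The action gives an algebra homomorphism from $A$ to the convolution algebra $\Hom(H,Q)$. It sends $X\in\Sigma$ to a map $H\to M_n(Q)$ whose values at grouplike elements are invertible. Since $H$ is pointed, this map is invertible by Takeuchi's lemma. So the homomorphism extends to $Q$. The identities $1(z)=z$ and $h(h'(z))=(hh')(z)$ compare algebra homomorphisms from $Q$ to $Q$ and to $\Hom(H\otimes H,Q)$, respectively. They hold on $A$, and hence on $Q$.
\end{proof}

Thus $Q=\mathrm{Frac}(A)$ is an $H$-module algebra. For $0\ne z\in Q^+$ we have $zE_i(z^{-1})=E_i(1)=0$, so $Q^+$ is a division ring. Let $Q^b$ be the set of bounded vectors of $Q$. These are the vectors killed by $H_n$ for $n\gg0$, so $Q^b$ is an $H$-module subalgebra. It contains $A$ and $Q^+$.

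We claim that for each $z\in Q^b$ there is $t\in S$ with $tz\in A$. Define the \emph{depth} of $z$ to be the least $n\ge0$ such that $(\UU_+)_{\geq n}z=0$, and use induction on it. In depth zero we have $z=0$. Otherwise each $E_i(z)$ has smaller depth than $z$. Left multiplication by an element of $S$ commutes with the $E_i$, preserves depth, and maps $A$ into $A$. Applying the induction hypothesis for each $i$ in turn, we may therefore assume that $E_i(z)\in A$ for all $i$.

The left ideal $D=\{t\in A\mid tz\in A\}$ is nonzero. Put $E'_i=K_i^{-1}E_i$. For $t\in D$ we have
\[E'_i(t)\,z=E'_i(tz)-K_i^{-1}(t)\,E'_i(z)\in A,\]
so $D$ is stable under all $E'_i$. Since $A$ is bounded, all sufficiently long words in the $E'_i$ kill any given $t$. Hence $D$ contains a nonzero element killed by all $E'_i$, that is, an element of $S$. The claim is proved.

Applying the claim to $z=as^{-1}$, with $a\in A$ and $s\in S$, gives the left Ore condition for $S$. The claim also shows that $S^{-1}A=Q^b$. Finally, if $z\in Q^+$ and $tz\in A$ with $t\in S$, then $tz\in A^+$. So $Q^+=S^{-1}A^+$. \qed

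\subsection{Proof of Theorem \ref{thm:classify}}
\label{pf:classify}

Let $A_0$ be bounded with $A_0^+=\kk$, and let $M_n\subset A_0$ be the subspace killed by $(\UU_+)_{>n}$. The map $a\mapsto(u\mapsto u(a))$ embeds $M_n/M_{n-1}$ into $(\UU_+)_n^*$. So this quotient is a finite-dimensional weight module, whose weights are $-\beta$ with $\beta$ a sum of $n$ simple roots. Different quotients have no weight in common. Hence $A_0$ is a weight module with weights of this form, and its zero weight space is $\kk$.

The projection $\theta:A_0\to\kk$ onto the zero weight space is therefore a $\BB_-$-invariant algebra homomorphism. So $\Theta(a)(h)=\theta(h(a))$ defines a homomorphism of $H$-module algebras $\Theta:A_0\to\OO_\varnothing$. It is injective on $A_0^+$, hence injective, and we identify $A_0$ with its image.

An $i$-th coordinate in $\OO_\varnothing$ differs from $x_i$ by a scalar. So the set $J$ of Theorem \ref{thm:local}(a) is $\{j\mid x_j\notin A_0\}$. That theorem gives $A_0^{N_J}=\kk$, and Lemma \ref{lem:generate} gives $\OO_J\subset A_0$. By Theorem \ref{thm:factor}, $A_0=\OO_J$. The set $J$ is unique because it is determined by which coordinates exist.

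Now suppose that $A$ is factorizable over $A_0$. For $r\in A_0^+$, the element $r\otimes1-1\otimes r$ lies in the kernel of $A^+\otimes A_0\to A$. So $A_0^+=\kk$, and the first part applies.

Finally, let $J$ be of finite type, and let $A$ be a $J$-bounded module algebra with an embedding of $\OO_J$. By Theorem \ref{thm:factor}, $A$ is factorizable over $\OO_J$ exactly when $A^{N_J}=A^+$. This says that $E_j\rhd r=E_j(r)$ vanishes for all $j\in J$ and $r\in A^{N_J}$. \qed

\begin{thebibliography}{99}

\bibitem{Bell} A.~D.~Bell, \emph{Comodule algebras and Galois extensions relative to polynomial algebras, free algebras, and enveloping algebras}, Comm. Algebra \textbf{28} (2000), 337--362.

\bibitem{BS} A.~Berenstein and K.~Schmidt, \emph{Factorizable module algebras}, arXiv:1701.05798.

\bibitem{BLV} M.~Brion, D.~Luna and Th.~Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

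\bibitem{Cohn} P.~M.~Cohn, \emph{Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.

\bibitem{Doi} Y.~Doi, \emph{Algebras with total integrals}, Comm. Algebra \textbf{13} (1985), 2137--2159.

\bibitem{DT} Y.~Doi and M.~Takeuchi, \emph{Cleft comodule algebras for a bialgebra}, Comm. Algebra \textbf{14} (1986), 801--818.

\bibitem{Jan} J.~C.~Jantzen, \emph{Lectures on Quantum Groups}, American Mathematical Society, 1996.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Knop} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem{Lau} R.~Laugwitz, \emph{The relative monoidal center and tensor products of monoidal categories}, arXiv:1803.04403.

\bibitem{Lew} J.~Lewin, \emph{Fields of fractions for group algebras of free groups}, Trans. Amer. Math. Soc. \textbf{192} (1974), 339--346.

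\bibitem{Li} K.~Li, \emph{Partially dualized quasi-Hopf algebras reconstructed from dual tensor categories to finite-dimensional Hopf algebras}, arXiv:2309.04886.

\bibitem{Lus90} G.~Lusztig, \emph{Quantum groups at roots of $1$}, Geom. Dedicata \textbf{35} (1990), 89--113.

\bibitem{Lus} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{Maj} S.~Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press, 1995.

\bibitem{Mas} A.~Masuoka, \emph{Generalized $q$-boson algebras and their integrable modules}, J. Algebra \textbf{322} (2009), 2199--2219.

\bibitem{Mon} S.~Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, American Mathematical Society, 1993.

\bibitem{Sch} P.~Schauenburg, \emph{Hopf algebra extensions and monoidal categories}, in: New Directions in Hopf Algebras, MSRI Publ. \textbf{43}, 2002.

\bibitem{SVO} S.~Skryabin and F.~Van Oystaeyen, \emph{The Goldie theorem for $H$-module algebras}, J. Algebra \textbf{305} (2006), 292--320.

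\bibitem{SZ} J.~Song and W.~Zhang, \emph{Quantum symmetric spaces at roots of $1$}, arXiv:2610.25624.

\end{thebibliography}

\end{document}
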